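# Belts, flats and curvature of simple orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lü and Wu proved a combinatorial sphere theorem and a combinatorial flat torus theorem for simple handlebodies. They conjectured that the first holds for all simple orbifolds. We prove this conjecture in dimensions $n\le3$ and disprove it for $n=4$ and all $n\ge6$. We extend the flat torus theorem to all simple orbifolds of dimension $n\ge 3$, $n\ne4$, and show that the extension fails for $n=4$. We also prove that the orbifold group is CAT(0) whenever the fundamental group of the underlying manifold is. When the latter group is free, or more generally convex cocompact in a real hyperbolic space, the orbifold group is CAT(−1) unless it contains $\mathbb Z^2$.

## 1. Introduction

We work in the PL category. A *simple $n$-orbifold* $Q$ [LW] is given by a compact connected $n$-manifold $N=|Q|$ with nonempty boundary and a PL triangulation $L$ of $\partial N$ with polytopal vertex links. The cells $F_v$ dual to the vertices of $L$ are simple polytopes. They are the *facets* of $Q$, and are regarded as mirrors meeting at right angles.

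Throughout, $\pi=\pi_1(N)$ and $G=\pi_1^{orb}(Q)$. We write $\tilde L$ for the lifted triangulation of the boundary of the universal cover $\tilde N$. The *manifold double* $M_Q$ is the standard closed manifold finitely covering $Q$.

A *missing $k$-simplex* ($k\ge2$) is a set of $k+1$ vertices which does not span a simplex, although all its proper subsets do. A complex is *flag* if it has no missing simplex. A *square* is a 4-cycle without diagonals. A *CAT($\kappa$) group* is a group acting properly and cocompactly by isometries on a proper CAT($\kappa$) space.

### Previous results

A *simple handlebody* is a simple orbifold such that $N$ is a handlebody and $Q$ can be cut along belts into a simple polytope. Belts are certain embedded suborbifolds; see §2. Lü and Wu [LW] proved the following for simple handlebodies of dimension $n\ge3$, extending results for polytopes in [DJS, Gr, Mo].

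* **(A)** $Q$ is orbifold-aspherical if and only if it has no $\Delta^k$-belt with $k\ge2$. In that case $M_Q$ is locally CAT(0).
* **(B)** If $Q$ is orbifold-aspherical, then $\mathbb Z^2\le G$ if and only if $Q$ has a $\square$-belt.

They pose two problems (§3.1 and §7.2 of the arXiv version). The first is:

> **Conjecture.** A simple orbifold $Q$ is orbifold-aspherical if and only if $|Q|$ is aspherical and $Q$ has no $\Delta^k$-belt with $k\geq 2$.

The second asks whether $M_Q$ is negatively curved when $Q$ is an orbifold-aspherical simple handlebody without $\square$-belts. They obtain this for polytopes and for $n=3$.

Davis's work [D1] characterizes asphericity in terms of $\tilde L$ (Proposition 2.1 below), but does not produce embedded belts. Subgroups isomorphic to $\mathbb Z^2$ are analysed in [DHHRS] when $n=4$, $\pi=\mathbb Z^2$ and $L$ is flag without squares. Oyakawa [Oy] proves relative hyperbolicity for a related class of semidirect products. Avramidi, Okun and Schreve [AOS] modify the reflection construction so that it preserves word hyperbolicity. Word hyperbolicity alone does not give curvature bounds: the recent preprint [OAI] constructs a hyperbolic group that is not CAT(0).

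### New results

**Theorem 1.** *The Conjecture is true for $n\le3$. It is false for $n=4$ and for every $n\ge6$. In each of these dimensions there is a simple orbifold with $|Q|=S^1\times B^{n-1}$ which is not orbifold-aspherical and has no $\Delta^k$-belt for any $k\ge2$.*

**Theorem 2.** *Let $Q$ be any simple orbifold of dimension $n\ge3$.*

1. *$G$ contains $\mathbb Z^2$ if and only if $\pi$ contains $\mathbb Z^2$ or $\tilde L$ has a square. $G$ is word hyperbolic if and only if $\pi$ is word hyperbolic and $\tilde L$ has no square.*
2. *If $n\neq4$, then $\tilde L$ has a square if and only if $Q$ has a $\square$-belt.*
3. *There is an orbifold-aspherical $Q$ with $|Q|=S^1\times B^3$ and no $\square$-belt such that $\mathbb Z^2\le G$.*

Call $\pi$ *convex cocompact* if it acts isometrically on some $\mathbb H^r$, properly and cocompactly on a nonempty closed convex invariant subset.

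**Theorem 3.** *Let $Q$ be any simple orbifold.*

1. *If $\pi$ is a CAT(0) group, then so is $G$.*
2. *If $\pi$ is convex cocompact and $\tilde L$ has no square, then $G$ is a CAT(−1) group.*

The proof of Theorem 3 does not use polytopality. In particular, Davis's reflection group trick preserves the class of CAT(0) groups, for every flag triangulation of the boundary.

Finitely generated free groups are convex cocompact, so Theorems 2 and 3 give the following.

**Corollary 4.** *Let $n\ge3$ and let $|Q|$ be a handlebody, with or without cutting belts. Then $G$ is a CAT(0) group, and the following are equivalent:*

* *$G$ is a CAT(−1) group;*
* *$G$ is word hyperbolic;*
* *$G$ contains no $\mathbb Z^2$;*
* *$\tilde L$ has no square (for $n\ne4$: $Q$ has no $\square$-belt).*

*If these hold and $Q$ is orbifold-aspherical, then $M_Q$ is homotopy equivalent to a compact locally CAT(−1) space.*

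For the last sentence, note that $\pi_1(M_Q)$ is then a torsion-free subgroup of finite index in $G$, so it acts freely on the CAT(−1) space.

Two questions remain open here. We do not decide the Conjecture for $n=5$. We also solve the negative curvature problem only up to homotopy equivalence, with squares in place of belts when $n=4$; we do not construct a metric on $M_Q$ itself.

## 2. Preliminaries

Let $\Gamma$ be the 1-skeleton of $\tilde L$, with vertex set $V$, and let
$$W=\langle s_v\ (v\in V)\mid s_v^2=1,\ s_vs_w=s_ws_v\text{ for adjacent }v,w\rangle .$$
For a space $Z$ with closed subsets $Z_v$, called mirrors, let $\mathcal U(W,Z)$ be the quotient of $W\times Z$ by the relations $(u,p)\sim(us_v,p)$ for $p\in Z_v$. The orbifold universal cover of $Q$ is $\mathcal U(W,\tilde N)$, and $G=W\rtimes\pi$ [D2, §11.1].

The covering $\tilde L\to L$ is an isomorphism on closed vertex stars. Hence:

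**(H)** $\Gamma$ is locally finite, $\pi$ acts freely on $V$ with finitely many orbits, and adjacent vertices lie in different orbits.

Sections 5–7 use only (H) and finite generation of $\pi$.

By [D1, §10], $\mathcal U(W,\tilde N)$ is contractible if and only if $\tilde N$ is contractible and, for every nonempty clique of $\Gamma$, the intersection of the corresponding facets is nonempty and acyclic. Nonempty intersections of facets are cells. This gives:

**Proposition 2.1 (Davis).** *$Q$ is orbifold-aspherical if and only if $N$ is aspherical and $\tilde L$ is flag.*

Let $B$ be a simplex $\Delta^k$ or a quadrilateral $\square$, embedded in $Q$ as a suborbifold, preserving the codimension of every point. Lift $B$ to $\tilde N$. Each facet $f_i$ of $B$ then lies in a facet $\tilde F_i$ of $\tilde N$. We call $B$ a *belt* if a family of the $f_i$ has a common point exactly when the corresponding $\tilde F_i$ do.

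This is the precise form we use of the condition in [LW] that the corresponding facets of $Q$ either have no common point or, together with $B$, surround a hole of $|Q|$. As in [LW], $B=Q$ is allowed. Our counterexamples exclude even topologically embedded belts.

**Lemma 2.2.**

1. *The lifted facets of a $\Delta^k$-belt form a missing $k$-simplex of $\tilde L$. Those of a $\square$-belt form a square.*
2. *A missing simplex of $\tilde L$ projects injectively to a missing simplex of $L$. A square of $\tilde L$ projects to an embedded 4-cycle, which is a square if $L$ is flag.*
3. *If $n=3$ or $n\ge5$, every missing 2-simplex and every square of $\tilde L$ comes from a belt.*

*Proof.* (1) restates the definition.

(2) Distinct vertices at distance at most 2 lie in a common closed star, so they have distinct images. A simplex filling the image of a missing simplex would lift and fill the missing simplex. If $L$ is flag, a diagonal of the image of a square lies in a triangle with two sides of the cycle. Lifting this triangle gives a diagonal of the square.

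(3) By (2), the cycle projects to a simple closed curve in $\partial N$ that is null-homotopic in $N$. It runs through the corresponding facets and crosses their pairwise intersections transversally. By Dehn's lemma ($n=3$) or general position ($n\ge5$), it bounds a properly embedded locally flat disc, which we take to be a product in a collar of $\partial N$. This disc is the required belt. ∎

Parts (1) and (3) prove Theorem 2(2).

**Proof of Theorem 1 for $n\le3$.** One implication follows from Proposition 2.1 and Lemma 2.2(1).

Conversely, suppose that $N$ is aspherical and $Q$ is not. Then $\tilde L$ has a missing $k$-simplex with $2\le k\le n$. If $(k,n)=(2,3)$, apply Lemma 2.2(3).

If $k=n$, the boundary of the missing simplex is a component of $\partial\tilde N$. It is null-homologous mod 2, so $\tilde N$ is compact and this sphere is its whole boundary. Thus $\tilde N$ is a ball, by Perelman's theorem when $n=3$. Brouwer's fixed point theorem gives $\pi=1$. So $Q=\Delta^n$, which is a belt. ∎

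## 3. A sphere linked with its translate

We use a higher-dimensional version of the classical Whitehead curve in $S^1\times S^2$. It is detected by the $\alpha$-invariant of link homotopy; see [MR].

Regard $\mathbb R^{n-1}$ as the boundary of the half-space $\mathbb R^n_+$. Let $f:S^p\to\mathbb R^{n-1}$ and $g:S^q\to\mathbb R^{n-1}$ have disjoint images. Extend them to maps $\bar f,\bar g$ of discs, sending interiors to the open half-space. Let $\alpha(f,g)$ be the homotopy class of
$$\partial(D^{p+1}\times D^{q+1})\to S^{n-1},\qquad (u,v)\mapsto\frac{\bar f(u)-\bar g(v)}{|\bar f(u)-\bar g(v)|}.$$
By convexity, this class does not depend on the extensions. It is invariant under homotopies through pairs with disjoint images. It vanishes if $\bar f$ and $\bar g$ have disjoint images. Whether it vanishes is unaffected by exchanging or reparametrizing $f$ and $g$.

Let $n=4$ or $n\ge6$. Write $n=2k$ with $k\ge2$, or $n=2k-1$ with $k\ge4$, and put $j=n-k-1$. Let $\varphi:S^{k-1}\to S^j$ be the identity in the first case, and a smooth representative of the appropriately suspended Hopf map in the second. Every suspension of $\varphi$ is essential.

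Let $A$ be a round $(k-1)$-sphere in $\mathbb R^{n-1}$ and let $\mu:S^j\to\mathbb R^{n-1}\setminus A$ be a small meridian. In a tubular neighbourhood $S^j\times\mathbb R^k$ of $\mu$ disjoint from $A$, put
$$A'=\{(\varphi(z),z):z\in S^{k-1}\}.$$
This is an embedded sphere. Its normal bundle $\varphi^*TS^j\oplus\mathbb R$ is trivial.

In the complement of $A$, the sphere $A'$ is homotopic to $\mu\varphi$. Extending $\mu\varphi$ by $\bar\mu\circ\operatorname{cone}(\varphi)$ gives
$$\alpha(A,A')=\alpha(A,\mu)\circ\Sigma^k\varphi .$$
The self-map $\alpha(A,\mu)$ of $S^{n-1}$ has degree $\pm1$, the linking number. Hence $\alpha(A,A')\neq0$.

Now let $h(x)=10x$, and set
$$\tilde N=\mathbb R^n_+\setminus\{0\},\qquad N=\tilde N/\langle h\rangle\cong S^1\times B^{n-1}.$$
Place a similar copy of $A\cup A'$ inside a round ball $D\subset\partial\tilde N$ that embeds in $\partial N$. Choose an embedded arc in $\partial N$ from $A$ to $A'$ such that:

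* its interior misses $A\cup A'$;
* it meets $D$ only in an initial and a final segment;
* its lift starting on $A$ ends on $hA'$.

This is possible because $A\cup A'$ has codimension at least 2 in $\partial N$. Let $S\subset\partial N$ be the connected sum of $A$ and $A'$ along a thin tube following the arc. It is a $(k-1)$-sphere with trivial normal bundle, and it has a lift $S_0=A\#hA'$.

The ball $D$ misses $hS_0=hA\#h^2A'$, and $h^2D$ misses $S_0$. Shrink the summand $A$ inside $D$ and the summand $h^2A'$ inside $h^2D$, and then retract the tubes. This is a homotopy through disjoint pairs from $(S_0,hS_0)$ to $(hA',hA)$. Therefore
$$\alpha(S_0,hS_0)\neq0.\tag{1}$$

**Lemma 3.1.** *Let $L$ triangulate $\partial N$ so that $S$ is a full subcomplex, isomorphic to $\partial\Delta^k$ or, when $k=2$, to a 4-cycle. Then there is no $\Delta^k$-belt, respectively $\square$-belt, whose facets lie in the facets $F_v$, $v\in S$, one in each.*

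*Proof.* The union $R$ of these $F_v$ is a regular neighbourhood of $S$. Its preimage in $\tilde N$ consists of disjoint copies $h^iR_0$, with $S_0\subset R_0$.

Suppose $B$ is such a belt. An intersection of facets of $B$ and the corresponding intersection of the $F_v$ are either both empty or both contractible. By Mayer–Vietoris, $\partial B\to R\simeq S$ has degree $\pm1$. So it is homotopic in $R$ to a parametrization of $S$.

Let $B_0$ be the lift of $B$ with boundary in $R_0$. Then $\alpha(\partial B_0,h\partial B_0)\ne0$ by (1). But $B$ is an embedded ball, so $B_0$ and $hB_0$ are disjoint. This is a contradiction. ∎

## 4. The counterexamples

For a complex containing $S$ as a subcomplex, let $\operatorname{sd}_S$ denote stellar subdivision at all simplices not in $S$, in order of decreasing dimension. The resulting simplices are
$$\sigma*\{b_{\tau_1},\dots,b_{\tau_l}\},\qquad \sigma\subset\tau_1\subsetneq\dots\subsetneq\tau_l,$$
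where $\sigma$ is empty or a simplex of $S$, no $\tau_i$ is in $S$, and $b_\tau$ is the barycentre of $\tau$. Consequently $S$ is full in the subdivision, and a clique spans a simplex whenever its vertices in $S$ do. So:

**(∗)** If $S=\partial\Delta^k$, its vertex set is the only missing simplex of the subdivision. If $S$ is a 4-cycle, the subdivision is flag.

Triangulate $S$ in one of these two ways. The sphere $P=\operatorname{sd}_S(S*\partial\Delta^{j+1})$ is polytopal, because joins and stellar subdivisions preserve polytopality. In $P$, the union of the closed stars of the vertices of $S$ is a regular neighbourhood $S\times D^{j+1}$.

Use this complex to triangulate a product neighbourhood of $S$ in $\partial N$. A PL triangulation of the boundary of a compact PL manifold extends over the manifold, so we can extend to a triangulation $L_0$ of $\partial N$. The subcomplex $S$ is full in $L_0$. Put $L_i=\operatorname{sd}_S^iL_0$.

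### Proof of Theorem 1 for $n=4$ and $n\ge6$

Take $S=\partial\Delta^k$. Adiprasito and Izmestiev [AI, Corollary 2] prove that every closed PL triangulated manifold has an iterated barycentric subdivision in which the links of all nonempty faces are polytopal. Choose $i\ge1$ so that $\operatorname{sd}^{i-1}L_1$ has this property. We claim that every vertex $u$ of $L_i$ has a polytopal link.

If $u$ lies in the open $L_0$-star of a vertex of $S$, its link is a vertex link of the polytopal sphere $\operatorname{sd}_S^iP$.

Otherwise $u$ lies in the subcomplex $E_0\subset L_0$ of simplices disjoint from $S$. No simplex of $L_1$ meets both $E_0$ and $S$. Thus the simplices of $L_1$ containing $u$ undergo only ordinary barycentric subdivisions. The link of $u$ in $L_i$ is therefore its link in $\operatorname{sd}^{i-1}L_1$, which proves the claim.

Hence $Q=(N,L_i)$ is a simple orbifold. The lift $S_0$ is the boundary of a missing simplex, so $Q$ is not orbifold-aspherical. By Lemma 2.2 and (∗), a simplex belt of any dimension at least 2 would have its facets in the $F_v$, $v\in S$, one in each. Lemma 3.1 excludes this. ∎

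### Proof of Theorem 2(3)

We adapt a construction of Davis, Januszkiewicz and Lafont [DJL] for knots in $S^3$. Take $n=4$ and let $S$ be the 4-cycle $(v_i)_{i\in\mathbb Z/4}$. Let $E\subset L_1$ consist of the simplices disjoint from $S$, and put $A_i=E\cap\operatorname{Lk}(v_i)$. No simplex of $L_0$ contains both $v_i$ and $v_{i+2}$, so $A_i\cap A_{i+2}=\emptyset$.

Przytycki and Świątkowski [PS, Proposition 2.13] give a subdivision, performed simplex by simplex, which makes any simplicial complex of dimension at most 3 flag without squares. Let $E^*$ be obtained by applying it to the barycentric subdivision of $E$. For every subcomplex $A\subset E$:

**(∗∗)** $A^*$ is full in $E^*$, and no vertex of $E^*$ outside $A^*$ is adjacent to two nonadjacent vertices of $A^*$.

Indeed, $\operatorname{sd}A$ is full in $\operatorname{sd}E$, so the double of $\operatorname{sd}E$ along it is a simplicial complex. Its subdivision is the double of $E^*$ along $A^*$. That this double is simplicial and has no squares gives the two assertions.

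Since $L_1$ is flag, the complex
$$L=E^*\ \cup\ \bigcup_i v_i*A_i^*\ \cup\ \bigcup_i [v_i,v_{i+1}]*(A_i\cap A_{i+1})^*$$
is a subdivision of $L_1$. It is flag by the fullness in (∗∗). Its vertex links are polytopal by Steinitz's theorem.

We check that $S$ is the only square of $L$. Any other square falls into one of four cases.

* It has no vertex in $S$. This is impossible because $E^*$ has no square.
* It has exactly one vertex $v_i$ in $S$. This contradicts (∗∗) for $A_i$.
* It contains $v_i$ and $v_{i+2}$. Then it has a vertex in $A_i^*\cap A_{i+2}^*=\emptyset$.
* It meets $S$ exactly in $v_i,v_{i+1}$. Then it has an edge joining $A_i^*\setminus A_{i+1}^*$ to $A_{i+1}^*\setminus A_i^*$. This contradicts the fullness of $(A_i\cup A_{i+1})^*$.

Let $Q=(N,L)$. It is orbifold-aspherical because $L$, and hence $\tilde L$, is flag. The square $S_0$ generates a subgroup $D_\infty\times D_\infty$ of $W$, so $\mathbb Z^2\le G$. By Lemmas 2.2 and 3.1, $Q$ has no $\square$-belt. ∎

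## 5. Abelian subgroups and hyperbolicity

Let $\Lambda$ be the flag complex with 1-skeleton $\Gamma$. Let $\Sigma$ be the Davis complex of $W$. It is a finite-dimensional CAT(0) cube complex with vertex set $W$ and vertex links $\Lambda$. It has a cube of *type* $\sigma$ for each coset $u\langle s_v:v\in\sigma\rangle$, where $\sigma$ is a possibly empty clique. The group $G$ acts on $\Sigma$, and the stabilizer of the vertex $1$ is $\pi$.

**Lemma 5.1 (Gromov, Moussong).** *If $\Gamma$ has no square, there is $\varepsilon>0$ with the following property. Every piecewise spherical metric on $\Lambda$ with finitely many shapes, and with all edge lengths within $\varepsilon$ of a right angle, is CAT(1).*

*Proof.* For finite flag complexes without squares this is the stability result of [Gr, Mo]; see [D2, Appendix I.6].

In general, by [BH, II.5.4], we must check the link condition and exclude isometrically embedded circles shorter than the unit circle. For small $\varepsilon$, the metrics are uniformly bi-Lipschitz to the all-right metric. Since $\Gamma$ has bounded degree, each vertex star and each such circle lies in a full subcomplex with boundedly many vertices. These subcomplexes are flag without squares and have finitely many isomorphism types. So the finite case applies. ∎

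**Proof of Theorem 2(1).** A square gives $D_\infty\times D_\infty\le G$. Also $\pi$ is a retract of $G$, so it is hyperbolic if $G$ is.

It now suffices to show that, if $\Gamma$ has no square, $G$ is hyperbolic relative to $\pi$. For then every $\mathbb Z^2$ in $G$ is conjugate into $\pi$, and $G$ is hyperbolic if $\pi$ is [Bo, Os].

We verify Bowditch's definition for the action on the 1-skeleton $\Sigma^{(1)}$. There are finitely many orbits of edges, edge stabilizers are finite, and vertex stabilizers are conjugate to $\pi$. By Lemma 5.1, small regular hyperbolic cubes make $\Sigma$ CAT(−1). Hence $\Sigma^{(1)}$ is hyperbolic.

It remains to show that each edge $e$ lies in only finitely many embedded circuits of a given length $l$. By Tits's solution of the word problem, such a circuit is the mod 2 boundary of a set of at most $l^2$ two-dimensional cubes. Split this set into classes connected through common edges. The boundaries of the classes are edge-disjoint subcycles of the circuit, so one of them is the whole circuit. Thus the circuit lies in the union of the 2-cubes reachable from $e$ in at most $l^2$ steps through common edges. This union is finite because $\Gamma$ is locally finite. ∎

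## 6. Proof of Theorem 3(1)

Let $\pi$ act properly and cocompactly on a proper CAT(0) space $X$. Choose an equivariant map $V\to X$, $v\mapsto c_v$. Choose $D>0$ with $d(c_v,c_w)\le D$ for all adjacent $v,w$.

Let $V_1,\dots,V_m$ be the orbits in $V$. For $v\in V_i$, let $B_v$ be the closed ball of radius $iD$ about $c_v$. These radii make the balls at adjacent vertices nested:
$$v\in V_i,\quad w\in V_l,\quad i<l,\quad v\text{ adjacent to }w\quad\Longrightarrow\quad B_v\subset B_w.\tag{2}$$

Put $B_\sigma=\bigcap_{v\in\sigma}B_v$ and $B_\emptyset=X$. Let $Y\subset X\times\Sigma$ be the union of the *pieces* $B_\sigma\times C$, where $C$ ranges over the cubes of $\Sigma$ and $\sigma$ is the type of $C$. Define distance in $Y$ as the infimum of lengths of chains of segments, each lying in a piece. The group $G$ acts on $X$ through $\pi$. Its diagonal action preserves $Y$ and this metric.

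Let $\Sigma_i$ be the Davis complex of the subgroup generated by $V_i\cup\dots\cup V_m$. Let $Y_i$ be the part of $Y$ over $\Sigma_i$, with its own chain metric. We show by descending induction that $Y_i$ is complete and CAT(0). The initial case is $Y_{m+1}=X$.

By (H), the hyperplanes of $\Sigma_i$ with labels in $V_i$ are pairwise disjoint. They decompose $\Sigma_i$ as a tree of copies of $\Sigma_{i+1}$, joined by strips $H\times[0,1]$. Each end of a strip is a convex subcomplex of the adjacent copy.

Consider a strip with label $v\in V_i$. Every edge label of $H$ is adjacent to $v$ and lies in a later orbit. By (2), the part of $Y_i$ over the open strip is exactly $B_v\times H\times(0,1)$. So $Y_i$ is a tree of copies of $Y_{i+1}$ joined by the CAT(0) spaces $B_v\times H\times[0,1]$.

Each end $B_v\times H$ lies in $Y_{i+1}$ and is closed and convex in $X\times\Sigma_{i+1}$. Hence it is a complete, convex, isometrically embedded subspace of $Y_{i+1}$. Reshetnyak's gluing theorem [BH, II.11.1], applied over finite subtrees, shows that $Y_i$ is CAT(0). It is complete because all strips have width 1. This finishes the induction, and $Y=Y_1$ is complete and CAT(0).

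A bounded subset of $X$ meets only finitely many $B_v$. So the pieces form a locally finite family, and $Y$ is proper by the Hopf–Rinow theorem. There are finitely many $G$-orbits of pieces. Those over vertices are copies of $X$, with stabilizers conjugate to $\pi$. All other pieces are compact and have finite stabilizers. Thus the action is proper and cocompact. ∎

## 7. Proof of Theorem 3(2)

The space of §6 contains flat pieces, so a different construction is needed. Following Gromov and Moussong, we shorten the edges of $\Lambda$ slightly. We choose the amount separately for each edge, so that mirrors placed over different points of $\mathbb H^r$ meet exactly orthogonally. We then find a cocompact convex core.

### Step 1. The ambient space

Use the hyperboloid model $\mathbb H^r\subset\mathbb R^{r,1}$, with $r\geq1$. Choose an equivariant map $v\mapsto c_v$ from $V$ to a closed convex $\pi$-cocompact subset. Let $C$ be the closed 1-neighbourhood of that subset. It is again convex and cocompact.

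Let $K\subset\mathbb R^{r,1}$ be the closure of $\mathbb R_{\ge0}C$. This is a convex cone of future causal vectors, and $K\cap\mathbb H^r=C$. Put $\ell_v(y)=-\langle y,c_v\rangle$. This linear form is positive on $K\setminus\{0\}$.

Let $d$ be the largest size of a clique. Choose $b\geq1$ with $\ell_v(c_w)\le b$ for all adjacent $v,w$. For small $a>0$ and each clique $\sigma$, give the space $\mathbb R^\sigma$ with basis $(e_v)_{v\in\sigma}$ the inner product
$$\langle e_v,e_w\rangle=\delta_{vw}+a^2\ell_v(c_w).$$
The positive cones of these spaces glue to the Euclidean cone $T$ over a piecewise spherical complex $\Lambda_a$ with finitely many shapes. Using Lemma 5.1, fix $a$ so small that $\Lambda_a$ is CAT(1) and
$$\theta:=a^2bd\quad\text{satisfies}\quad\theta(1+3b)\le1.\tag{3}$$

Write points of $T$ as $e=\sum t_ve_v$, where $t_v\ge0$ and the support is a clique. Define
$$\Omega=\{p=(x,e)\in\mathbb R^{r,1}\times T:\ x\text{ is future timelike},\ \langle x,x\rangle+|e|^2=-1\}.$$
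It is a union of cells $\Omega_\sigma$, each a convex subset of the hyperboloid of the orthogonal sum $E_\sigma=\mathbb R^{r,1}\oplus\mathbb R^\sigma$.

The space $\Omega$ is the hyperbolic cone over the spherical join $S^{r-1}*\Lambda_a$. It is therefore complete and CAT(−1) [BH, II.3.14–15]. Its geodesics are the radial rescalings of the product segments $((1-s)x+sx',e(s))$, where $e(s)$ is a geodesic of $T$. This follows from the hyperboloid model, since any two points of $T$ lie in an isometrically embedded flat sector or line with apex $0$.

### Step 2. A convex core

Put
$$y(p)=x-a\sum_vt_vc_v,\qquad\Omega_K=\{p\in\Omega:y(p)\in K\}.$$

**Lemma 7.1.** *$\Omega_K$ is closed and convex in $\Omega$.*

*Proof.* Away from $\{e=0\}$, the cells are locally finite and $y$ is continuous. Also $x\in K$ on $\Omega_K$, so a limit point with $e=0$ has $y=x\in K$. Thus $\Omega_K$ is closed.

The set $\Omega_K$ is defined by the homogeneous inequalities $a f_\lambda(e)\le\lambda(x)$, where $\lambda$ ranges over the linear forms nonnegative on $K$ and
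$$f_\lambda(e)=\sum_vt_v\lambda(c_v).$$
By the description of geodesics, it suffices to show that each $f_\lambda$ is convex on $T$.

The set $C$ contains the unit ball about $c_v$. So $|\lambda(\xi)|\le\coth(1)\lambda(c_v)$ for every unit tangent vector $\xi$ at $c_v$. Writing $c_w=\cosh(\delta)c_v+\sinh(\delta)\xi$, we obtain
$$\lambda(c_w)\le3b\,\lambda(c_v)\qquad\text{for adjacent }v,w.\tag{4}$$

A geodesic of $T$ consists of finitely many straight segments, on each of which $f_\lambda$ is affine. Consider a breakpoint with support $\tau$. Near it, $T$ splits orthogonally as $\mathbb R^\tau$ times a cone. The two outgoing velocity vectors therefore have the form $u+\nu$ and $-u+\nu'$, with $u\in\mathbb R^\tau$ and with $\nu,\nu'$ normal to $\mathbb R^\tau$. Extend $f_\lambda$ linearly on each $\mathbb R^\sigma$. The jump in its derivative is $f_\lambda(\nu)+f_\lambda(\nu')$, so it is enough to show $f_\lambda(\nu)\ge0$.

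Write $\nu=\sum_{w\in\sigma}\nu_we_w$, where $\sigma\supset\tau$ is a clique and $\nu_w\ge0$ for $w\notin\tau$. For $v\in\tau$, orthogonality gives
$$\nu_v=-a^2\sum_w\nu_w\ell_v(c_w).$$
Hence $\sum_{v\in\tau}|\nu_v|\le\theta\|\nu\|_1$. With $m_\sigma=\min_{w\in\sigma}\lambda(c_w)$, inequalities (4) and (3) give
$$f_\lambda(\nu)\ge m_\sigma\big((1-\theta)-3b\theta\big)\|\nu\|_1\ge0.\qquad∎$$

### Step 3. The chamber

For $v\in\sigma$, put $n_v=ac_v+e_v\in E_\sigma$. Our choice of inner product gives, for $p\in\Omega_\sigma$ and $v,w\in\sigma$,
$$\langle n_v,n_w\rangle=\delta_{vw},\qquad p=y+\sum_vt_vn_v,\qquad\langle p,n_v\rangle=t_v-a\ell_v(y).\tag{5}$$
In particular $y\neq0$, because $p$ is timelike. Expanding $\langle p,p\rangle=-1$ gives, on $\Omega_K$,
$$\sum_vt_v\big(2a\ell_v(y)-t_v\big)=1+\langle y,y\rangle\le1.\tag{6}$$
For $p\in\Omega_K$, let $\hat x\in C$ be the normalization of $x$. For $v$ in the support of $p$, we have
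$$\ell_v(y)\ge\cosh d(\hat x,c_v)-ab\sum_wt_w.\tag{7}$$

Define the chamber and its mirrors by
$$Z=\{p\in\Omega_K:t_v\le a\ell_v(y)\text{ for all }v\},\qquad Z_v=\{p\in Z:t_v=a\ell_v(y)\}.$$
Since $\ell_v(y)>0$, the inequality for $v$ is strict unless $v$ is in the support. So $\rho(p)=\{v:p\in Z_v\}$ is a clique contained in the support of $p$.

By (7), all the inequalities are strict when $|e|$ is small. Thus $Z$ contains a neighbourhood of $C$ in $\Omega_K$ that misses every mirror. It follows that $Z$ and all $Z_v$ are closed.

**Lemma 7.2.**

1. *$Z$ is contractible. Each $Z_v$ is nonempty and path connected, and $Z_v\cap Z_w\neq\emptyset$ for adjacent $v,w$.*
2. *$Z$ is locally compact, $\pi$ acts properly and cocompactly on $Z$, and the mirrors form a locally finite family.*

*Proof.* (1) Each $Z\cap\Omega_\sigma$ is the intersection of a hyperboloid with a convex cone, and it contains $C$. So $Z$ contracts along geodesics to any point of $C$.

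Similarly, $Z_v$ is the union of the convex sets $Z_v\cap\Omega_\sigma$ with $v\in\sigma$. All of them contain $Z_v\cap\Omega_{\{v\}}$. For any clique $\sigma$ and any $c\in C$, the vector $c+a\sum_{v\in\sigma}\ell_v(c)n_v$ is timelike. Its normalization lies in $\Omega_\sigma\cap\bigcap_{v\in\sigma}Z_v$. This proves the remaining assertions.

(2) On $Z$, every summand in (6) is nonnegative. Hence
$$t_v^2\le at_v\ell_v(y)\le1.$$
In particular $|e|$ is bounded on $Z$, and (7) gives
$$at_v\big(\cosh d(\hat x,c_v)-abd\big)\le1.\tag{8}$$

We claim that the equivariant map $\hat x:Z\to C$ is proper. Take a sequence in $Z$ along which $\hat x$ is bounded. Then $x$ and $|e|$ are bounded. If some vertex lies in infinitely many of the supports, a subsequence lies in one cell and has a convergent subsequence. Otherwise the supports eventually avoid each finite subset of $V$. Only finitely many $c_v$ lie in any bounded set, so (8) forces $e\to0$. Again a subsequence converges.

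This proves the claim, and with it the first two assertions. Finally, on $Z_v$ we have $a\ell_v(y)=t_v\le1$. By (7), $\cosh d(\hat x,c_v)\le a^{-1}+abd$ there. So the mirrors are locally finite. ∎

### Step 4. Reflecting

Let $U=\mathcal U(W,Z)$. By Lemma 7.2(2) and the finiteness of the groups generated by the cliques $\rho(p)$, the space $U$ is locally compact and Hausdorff, and $G=W\rtimes\pi$ acts on it properly and cocompactly.

We show that $U$ is locally modelled on $\Omega_K$. Fix $p\in Z$ with support $\tau$, and let $v\in\rho(p)$. On each $E_\sigma$ with $\sigma\supset\tau$, consider the Lorentz reflection
$$R_v(q)=q-2\langle q,n_v\rangle n_v.$$
By (5), it fixes $p$, preserves $y$, and preserves every coordinate $t_w$ with $w\ne v$.

These reflections agree on intersections of cells, and they commute for different $v\in\rho(p)$. Since $t_v(p)>0$, they generate an isometric action of $(\mathbb Z/2)^{\rho(p)}$ on a small ball $O$ about $p$ in $\Omega$. Because they preserve $y$, they preserve $O\cap\Omega_K$.

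For $O$ small enough,
$$O\cap Z=\{q\in O\cap\Omega_K:\langle q,n_v\rangle\le0\text{ for all }v\in\rho(p)\}.$$
This is a strict fundamental domain for the action on $O\cap\Omega_K$. The points of it fixed by $R_v$ are exactly those of $O\cap Z_v$, and all other mirrors miss $O$. Consequently $[u,q]\mapsto R_u(q)$, for $u\in\langle s_v:v\in\rho(p)\rangle$, identifies a neighbourhood of $[1,p]$ in $U$ with $O\cap\Omega_K$. By Lemma 7.1, the latter is CAT(−1).

These charts and their $W$-translates cover $U$. The transition maps are locally products of reflections $R_v$, and so are local isometries. The whole construction is $\pi$-equivariant. We obtain a $G$-invariant, locally CAT(−1) length metric on the connected space $U$. It is complete by cocompactness and local compactness, and hence proper.

Finally, $U$ is simply connected, by the usual argument for reflection spaces. Consider any covering of $U$. By Lemma 7.2(1), the preimage of each chamber $uZ$ is a disjoint union of sheets, each a copy of $Z$. Since $Z_v$ is nonempty and connected, a sheet over $uZ$ is joined along its copy of $Z_v$ to a unique sheet over $us_vZ$. This defines an involution of the set of sheets for each $v$.

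For adjacent $v,w$ these involutions commute, as one sees at a point over $Z_v\cap Z_w$. So $W$ acts on the sheets. Each orbit contains exactly one sheet over each chamber, and these sheets agree on overlaps. Each orbit therefore gives a section, so the covering is trivial.

By the Cartan–Hadamard theorem [BH, II.4.1], $U$ is CAT(−1). This proves Theorem 3(2). ∎
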